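\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathsf M}
\newcommand{\dd}{\mathsf d}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\Mp}{\mathbb M_p(E)}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\bigsd}{\mathop{\bigtriangleup}}
\newcommand{\sumeven}{\sum_{|S|\ \mathrm{even}}}

\title[A parity expansion for stable fields]{Stationary increments of
fractional L\'evy--Chentsov stable fields by a parity expansion}
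\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Fu and Wang that fractional
L\'evy--Chentsov stable fields have stationary increments. An elementary
identity for parities yields the joint characteristic function of the
increments in closed form, and the invariance is read off from the formula.
The only fact used about Poisson processes is the probability that a single
count is odd. The same identity also simplifies the proof of the limit theorem
for set-indexed Karlin stable processes.
\end{abstract}

\maketitle

\section{Introduction}

When a random field is indexed by a metric space $(\MM,\dd)$, one would like
its increments to respect the symmetries of the space. Given a group $G$ acting
on $\MM$, a field $\{Z_x\}_{x\in\MM}$ that vanishes at a marked point $o$ is
said to have \emph{stationary increments} if
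\begin{equation}\label{eq:SI}
\{Z_{gx}-Z_{go}\}_{x\in\MM}\stackrel d=\{Z_x\}_{x\in\MM}
\quad\text{for all } g\in G,
\end{equation}
in the sense of finite-dimensional distributions.

The classical examples are L\'evy's Brownian fields on Euclidean spaces,
spheres and hyperbolic spaces \cite{chentsov,levy,TKU}, and their fractional
versions \cite{istas}. These are centered Gaussian fields with
$\E(Z_x-Z_y)^2=\dd^\beta(x,y)$. For them \eqref{eq:SI} holds by inspection,
because the characteristic exponent of a vector of increments is a linear
combination of the invariant quantities $\dd^\beta(x_i,x_j)$.

Fu and Wang \cite{FW} constructed symmetric $\alpha$-stable (S$\alpha$S)
counterparts, the \emph{fractional L\'evy--Chentsov stable fields}, from the
parities of Poisson counts. Their main result \cite[Theorem 3.4]{FW} is that
these fields satisfy \eqref{eq:SI}. The proof first applies a criterion for
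Chentsov fields \cite[Theorem 8.2.6]{ST}, which reduces the claim for $d$
points to a comparison of the measures of $2^d-1$ intersections. It then
rewrites the intersections as joint parity events, and finally identifies the
law of the image of a Poisson process under $g$. For $\MM=\R$, Durieu,
Samorodnitsky and Wang \cite[Section 2]{DSW} had earlier used a
measure-preserving flow on Poisson configurations together with a
$\pm1$-valued cocycle, an argument that can be adapted to other spaces. Neither
proof is long. Both, however, lift the group action to the space of point
measures and rely on the invariance of the law of the whole Poisson process.

We show that the stable case can also be settled by inspection. This note does
two things.
\begin{enumerate}[1.]
\item The theorem of Fu and Wang is proved in its full generality
(Theorem~\ref{thm:SI}) with no criterion for Chentsov fields, no cocycle, no
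action on point measures and no joint law of Poisson counts. The only
probabilistic computation is the one-dimensional integral that shows the field
to be well defined. An identity for parities (Lemma~\ref{lem:parity}) turns
this integral into the closed formula \eqref{eq:closed} for all
finite-dimensional distributions.

\item The same identity reduces the limit theorem \cite[Theorem 5.1]{FW} to the
asymptotics of one scalar series (Theorem~\ref{thm:limit}). The law of large
numbers for multivariate occupancy counts, which is the key estimate in
\cite{DSW,FW}, is no longer needed.
\end{enumerate}

The identity is an instance of the Fourier--Walsh expansion on the discrete
cube \cite[Chapter 1]{odonnell}. Its version for two sets was used by Fu and
Wang to compute covariances in the Gaussian case; see \cite[Section 3.3]{FW}
and \cite[Section 2.1]{FWsim}. Recovering joint parities from single parities
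indexed by even subsets is also the idea behind the Hadamard conjugation of
phylogenetics \cite{HP}. What we add is to apply the expansion to the integrand
of the stable characteristic exponent.

Section~\ref{sec:setting} contains the definitions. The identity and the main
theorem are proved in Section~\ref{sec:SI}, and the limit theorem in
Section~\ref{sec:limit}.

\section{Fractional L\'evy--Chentsov stable fields}\label{sec:setting}

The setting is that of \cite{FW}. The parameters $\alpha\in(0,2]$ and
$\beta\in(0,1)$ are fixed and mostly omitted from the notation.

\subsection{Stable integrals}
We take for granted only the standard construction of stable integrals
\cite[Chapter 3]{ST}. If $M$ is an S$\alpha$S random measure with control
measure $\lambda$, then $\int f\,dM$ is defined for $f\in L^\alpha(\lambda)$,
is linear in $f$, and satisfies
\begin{equation}\label{eq:stable}
\E\exp\Big(i\int f\,dM\Big)=\exp\Big(-\int|f|^\alpha\,d\lambda\Big).
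\end{equation}
In particular, every family of such integrals is an S$\alpha$S process.

\subsection{Set-indexed Karlin stable processes}
Let $(E,\calE,\mu)$ be a $\sigma$-finite measure space and
$\calA:=\{A\in\calE:\mu(A)<\infty\}$. Write $\Mp$ for the space of point
measures on $E$, and $\PP_r$ for the law on $\Mp$ of a Poisson process with
mean measure $r\mu$. Put
\[
\mu_\beta:=c_\beta\int_0^\infty\PP_r\,r^{-\beta-1}\,dr,\qquad
c_\beta:=\frac{\beta2^{1-\beta}}{\Gamma(1-\beta)},\qquad
f_A(m):=\mathbf 1_{\{m(A)\text{ is an odd integer}\}}.
\]
For $A\in\calA$, the count $m(A)$ is finite for $\mu_\beta$-almost every $m$.
(The zero measure, at which every $f_A$ vanishes, may be discarded; on the rest
of $\Mp$ the measure $\mu_\beta$ is $\sigma$-finite.) With $M$ an S$\alpha$S
random measure with control measure $\mu_\beta$, the \emph{set-indexed Karlin
stable process} is
\[
Y(A):=\int f_A\,dM,\qquad A\in\calA.
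\]
The integrability of $f_A$ is checked in \eqref{eq:marginal} below.

\subsection{Fields indexed by metric spaces}
Consider a metric space $(\MM,\dd)$ with a marked point $o$, a family
$\{A_x\}_{x\in\MM}\subset\calE$, and a group $G$ that acts on $\MM$ and, by
measurable maps, on $E$. We impose the conditions of
\cite[Assumption 2.2]{FW}.

\begin{assumption}\label{A}
For all $x,y\in\MM$ and $g\in G$:
\begin{enumerate}[(i)]
\item $\mu(A_x\sd A_y)=\dd(x,y)$;
\item $A_{gx}\sd A_{gy}=g(A_x\sd A_y)$;
\item $g$ preserves $\mu$;
\item $A_o=\emptyset$.
\end{enumerate}
\end{assumption}

By (i) and (iv), $\mu(A_x)=\dd(x,o)<\infty$. The \emph{fractional
L\'evy--Chentsov stable field} is
\[
\eta(x):=Y(A_x),\qquad x\in\MM.
\]

\begin{example}
For $\MM=\R^n$, $\mathbb S^n$ or $\mathbb H^n$ with its group of motions, $E$
is the space of totally geodesic hypersurfaces, $\mu$ is its suitably
normalized invariant measure, and $A_x$ consists of the hypersurfaces that
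separate $x$ from $o$; see \cite[Section 2.2]{FW} and \cite{TKU}. Here (ii)
holds up to $\mu$-null sets, which is enough for the proof below.
\end{example}

\section{Stationary increments}\label{sec:SI}

\subsection{A parity expansion}
Given sets $B_0,\dots,B_d$ and $S\subset\{0,\dots,d\}$, write
$B_S:=\bigsd_{j\in S}B_j$ for the set of points that lie in $B_j$ for an odd
number of indices $j\in S$.

\begin{lemma}\label{lem:parity}
For each $\theta\in\R^d$ there are real numbers $a_S$, depending only on
$\theta$ and $\alpha$, such that
\begin{equation}\label{eq:parity}
\Big|\sum_{j=1}^d\theta_j\big(f_{B_j}(m)-f_{B_0}(m)\big)\Big|^\alpha
=\sumeven a_S\,f_{B_S}(m)
\end{equation}
for all $B_0,\dots,B_d\in\calE$ and every point measure $m$ that is finite on
these sets.
\end{lemma}

\begin{proof}
On $\{-1,1\}^{d+1}$ let
$F(s_0,\dots,s_d):=|\sum_{j=1}^d\theta_j(s_0-s_j)/2|^\alpha$. Like any function
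on the cube, $F$ is a multilinear polynomial:
\[
F(s)=\sum_{t\in\{-1,1\}^{d+1}}F(t)\prod_{j=0}^d\frac{1+t_js_j}2
=:\sum_S\widehat F(S)\prod_{j\in S}s_j.
\]
Since $F(-s)=F(s)$, averaging over $\pm s$ removes the terms with $|S|$ odd.
Subtracting $F(1,\dots,1)=0$ then gives
\[
F(s)=\sumeven\widehat F(S)\Big(\prod_{j\in S}s_j-1\Big).
\]
Take $s_j=(-1)^{m(B_j)}=1-2f_{B_j}(m)$. As
$\sum_{j\in S}m(B_j)\equiv m(B_S)\pmod 2$, the product equals $1-2f_{B_S}(m)$.
This is \eqref{eq:parity} with $a_S:=-2\widehat F(S)$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 3.4]{FW}}]\label{thm:SI}
Under Assumption~\ref{A}, for all $\alpha\in(0,2]$ and $\beta\in(0,1)$, the
field $\{\eta(x)\}_{x\in\MM}$ is S$\alpha$S and satisfies \eqref{eq:SI}.
\end{theorem}

\begin{proof}
A Poisson variable $K$ with mean $u$ has $\E(-1)^K=e^{-2u}$, so it is odd with
probability $(1-e^{-2u})/2$. Hence, integrating by parts,
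\begin{equation}\label{eq:marginal}
\int f_A\,d\mu_\beta
=\frac{c_\beta}2\int_0^\infty\big(1-e^{-2r\mu(A)}\big)r^{-\beta-1}\,dr
=\mu(A)^\beta,\qquad A\in\calA.
\end{equation}
Since $|f_A|^\alpha=f_A$, the processes $Y$ and $\eta$ are well defined and
S$\alpha$S. Integrating \eqref{eq:parity} against $\mu_\beta$ and using
\eqref{eq:stable}, we obtain, for all $B_0,\dots,B_d\in\calA$,
\begin{equation}\label{eq:closed}
\E\exp\Big(i\sum_{j=1}^d\theta_j\big(Y(B_j)-Y(B_0)\big)\Big)
=\exp\Big(-\sumeven a_S\,\mu(B_S)^\beta\Big).
\end{equation}

Now let $g\in G$, $x_0=o$ and $x_1,\dots,x_d\in\MM$. By (ii) and (iv),
$A_{gx_j}=(gA_{x_j})\sd A_{go}$. In a symmetric difference of an even number of
these sets the copies of $A_{go}$ cancel, so
\[
\bigsd_{j\in S}A_{gx_j}=g\Big(\bigsd_{j\in S}A_{x_j}\Big)
\quad\text{whenever $|S|$ is even.}
\]
By (iii), the right-hand side of \eqref{eq:closed} is therefore the same for
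$B_j=A_{gx_j}$ as for $B_j=A_{x_j}$. Since $\eta(o)=0$, this is \eqref{eq:SI}.
\end{proof}

\begin{remark}
For $\alpha=2$ the polynomial $F$ is quadratic, so only pairs $S=\{i,j\}$
contribute to \eqref{eq:closed}, and the proof becomes the Gaussian argument
recalled in the introduction. For $\alpha<2$ the sole difference is that larger
even sets may contribute too.
\end{remark}

\subsection{Measure definite kernels}
A kernel of the form $\mu(A_x\sd A_y)$ is called \emph{measure definite}
\cite{RS}. The case $d=1$ of the computation above contains the two-point
results of \cite{FW}.

\begin{proposition}[{\cite[Propositions 3.5 and 4.1]{FW}}]
Let $A_x^*:=\{m:f_{A_x}(m)=1\}$. For all $x,y\in\MM$ and $\theta\in\R$,
\[
\mu_\beta(A_x^*\sd A_y^*)=\dd^\beta(x,y)
\quad\text{and}\quad
\E e^{i\theta(\eta(x)-\eta(y))}=e^{-|\theta|^\alpha\dd^\beta(x,y)}.
\]
\end{proposition}

\begin{proof}
Almost everywhere, $|f_{A_x}-f_{A_y}|^\alpha=f_{A_x\sd A_y}$, and the left-hand
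side is the indicator of $A_x^*\sd A_y^*$. Apply \eqref{eq:marginal},
Assumption~\ref{A}(i) and \eqref{eq:stable}.
\end{proof}

In the language of $L^1$-embeddings, the fact that $\dd^\beta$ is again measure
definite is classical; see \cite[Chapter 9]{DL}.

\section{The limit theorem for the Karlin model}\label{sec:limit}

We turn to the set-indexed version, introduced in \cite{FW}, of Karlin's urn
scheme \cite{karlin}. Let $\{p_k\}_{k\in\N}$ be positive numbers and
$\{\varepsilon_k\}_{k\in\N}$ i.i.d.\ random variables with characteristic
function $\phi$. Suppose that
\begin{align}
\nu(t)&:=\#\{k:p_k\ge1/t\}=t^\beta L(t),\label{eq:nu}\\
1-\phi(u)&\sim\sigma^\alpha|u|^\alpha\quad\text{as }u\to0,\label{eq:phi}
\end{align}
where $L$ is slowly varying at infinity and $\sigma>0$. For $\rho>0$, let
$N_k^{(\rho)}$, $k\in\N$, be Poisson processes on $E$ with mean measures
$\rho p_k\mu$, independent of each other and of $\{\varepsilon_k\}_{k\in\N}$.
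Set
\[
U_\rho(A):=\sum_{k\in\N}\varepsilon_kf_A(N_k^{(\rho)}),\quad A\in\calA,
\qquad
b_\rho:=\sigma\Big(\frac{\beta\nu(\rho)}{c_\beta}\Big)^{1/\alpha}.
\]
In the proof we factor the characteristic function over the independent
summands, as is done for a different model in \cite[Section 3]{SWZ}.
Lemma~\ref{lem:parity} then leaves only the classical estimate \eqref{eq:V} for
the mean number of occupied urns \cite{GHP,karlin}, whose proof we include.

\begin{theorem}[{\cite[Theorem 5.1]{FW}}]\label{thm:limit}
If \eqref{eq:nu} and \eqref{eq:phi} hold, then the finite-dimensional
distributions of $\{U_\rho(A)/b_\rho\}_{A\in\calA}$ converge to those of
$\{Y(A)\}_{A\in\calA}$ as $\rho\to\infty$.
\end{theorem}

\begin{proof}
Fix $\gamma\in(\beta,1)$. For all large $t$ we have
$\nu(2t)\le2^\gamma\nu(t)$. By iteration and monotonicity,
$\nu(t/u)/\nu(t)\le1+(2/u)^\gamma$ for all such $t$ and all $u>0$. Tonelli's
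theorem and dominated convergence give
\begin{equation}\label{eq:V}
V(t):=\sum_k\big(1-e^{-tp_k}\big)=\int_0^\infty e^{-u}\nu(t/u)\,du
\sim\Gamma(1-\beta)\nu(t)\quad\text{as }t\to\infty.
\end{equation}
Consequently, for every $A\in\calA$,
\begin{equation}\label{eq:mean}
\frac{\sigma^\alpha}{b_\rho^\alpha}\sum_k\E f_A(N_k^{(\rho)})
=\frac{c_\beta}{2\beta}\,\frac{V(2\rho\mu(A))}{\nu(\rho)}
\longrightarrow\mu(A)^\beta.
\end{equation}
As $V$ is finite, the series $U_\rho(A)$ has almost surely finitely many
nonzero terms.

Fix $B_1,\dots,B_d\in\calA$ and $\theta\in\R^d$, and put $B_0:=\emptyset$ and
\[
X_k:=\sum_{j=1}^d\theta_jf_{B_j}(N_k^{(\rho)}),\qquad
w_k:=\frac{\sigma^\alpha}{b_\rho^\alpha}\,\E|X_k|^\alpha.
\]
By \eqref{eq:parity} and \eqref{eq:mean},
$\sum_kw_k\to\sumeven a_S\,\mu(B_S)^\beta$. Since $|X_k|\le\sum_j|\theta_j|$
and $b_\rho\to\infty$, we have $\sup_kw_k\to0$, and \eqref{eq:phi} gives
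$\E\phi(X_k/b_\rho)=1-(1+o(1))w_k$ uniformly in $k$. By independence,
\[
\E\exp\Big(i\sum_{j=1}^d\theta_j\frac{U_\rho(B_j)}{b_\rho}\Big)
=\prod_k\E\phi(X_k/b_\rho)
=\exp\Big(-(1+o(1))\sum_kw_k\Big).
\]
The limit is the right-hand side of \eqref{eq:closed}, which is the
characteristic function of $(Y(B_1),\dots,Y(B_d))$ because $Y(\emptyset)=0$.
\end{proof}

\end{document}
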